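\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\EB}{\mathbf{E}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\Nsp}{N_{\mathrm{sp}}}
\newcommand{\Nin}{N_{\mathrm{in}}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cores}{cores}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
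\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\title{\sffamily\bfseries The $4$-rank of class groups of $K(\sqrt{n})$\\ for an arbitrary number field $K$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be any number field. We give a necessary and sufficient condition, in terms of its Galois group, for the $4$-rank of $\Cl(K(\sqrt n))$ to be determined by the splitting behaviour of the prime factors of $n$ for $100\%$ of squarefree integers $n$. This extends a theorem of Koymans, Morgan and Smit on quadratic $K$. When the condition fails, we show that the $4$-rank minus an explicit main term has a limiting distribution with infinite support. For quadratic $K$, the formula for the $4$-rank has $X/(\log X)^{1/4+o(1)}$ exceptions up to $X$.
\end{abstract}

\section{Introduction}

The heuristics of Cohen and Lenstra \cite{CL} predict how class groups are distributed in families of number fields. At a prime dividing the degree the prediction has to be corrected, because ramification forces part of the class group to be large. For quadratic fields genus theory accounts for this part, and what remains is random. This was proposed by Gerth \cite{Ge} and proved for the $4$-rank by Fouvry and Kl\"uners \cite{FK}. Smith \cite{S1,S2} proved it for the whole $2$-Sylow subgroup, and also treated the family of all quadratic extensions of a number field not containing $\sqrt{-1}$.

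This paper concerns a thinner family. Fix a number field $K$ and put $K_n=K(\sqrt n)$, where $n$ is a squarefree rational integer. For a finite abelian group $A$ write $\rk_2A=\dim A/2A$ and $\rk_4A=\dim 2A/4A$. Fouvry, Koymans and Pagano \cite{FKP} found that for $K=\Q(i)$ the $4$-rank of $\Cl(K_n)$ is almost always given by a formula. Koymans, Morgan and Smit \cite{KMS} proved the same for every quadratic $K$, the main term being the number of prime factors of $n$ that are inert in $K$. We determine what happens for every $K$.

Let $L$ be the Galois closure of $K$, let $G=\Gal(L/\Q)$, and let $M=\F_2[\Hom(K,L)]$ be the permutation module, with its standard bilinear form. For a submodule $T\subseteq M$ put
\[
t_T(\sigma)=\dim T^\sigma+\dim (M/T)^\sigma-\dim M^\sigma\quad(\sigma\in G),\qquad t_T(n)=\sum_{p\mid n}t_T(\mathrm{Frob}_p),
\]
where primes ramified in $K$ are omitted. Call $T$ \emph{optimal} if it maximises $\sum_\sigma t_T(\sigma)$. A \emph{vertex} is an extreme point of the convex hull of the functions $t_T$ with $T$ optimal. A vertex $t$ is \emph{simple} if $t=t_T$ for only one $T$. All of this is a finite computation with the permutation group $G$.

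For a vertex $t$, let $\mathcal N_t$ be the set of $n$ for which the submodules maximising $t_T(n)$ are exactly those with $t_T=t$. These sets have positive densities that add up to $1$ (Corollary \ref{cor:cells}). In all our examples there is just one vertex.

\begin{theorem}\label{thm:main}
Let $K$ be a number field. There is a finite set $\Sigma$ of places of $\Q$ such that, for every vertex $t$ and every $\nu\in\prod_{v\in\Sigma}\Q_v^*/\Q_v^{*2}$, the integer
\[
\rk_4\Cl(K_n)-t(n)
\]
has a limiting probability distribution $\mu_{t,\nu}$ as $n$ runs over the elements of $\mathcal N_t$ with image $\nu$.
\begin{itemize}
\item[(i)] If $t$ is simple, then $\mu_{t,\nu}$ is a point mass. That is, there is an integer $\kappa(t,\nu)$ such that $\rk_4\Cl(K_n)=t(n)+\kappa(t,\nu)$ for $100\%$ of these $n$.
\item[(ii)] If only one submodule is optimal, this formula has $O(X(\log X)^{-\delta})$ exceptions with $|n|\le X$, for some $\delta>0$.
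\item[(iii)] If $t$ is not simple, then $\mu_{t,\nu}$ has infinite support.
\end{itemize}
\end{theorem}

In case (iii) no other formula of this kind works either. Say that $K$ \emph{admits a formula} if there is a finite Galois extension $L_1/\Q$ such that, for $100\%$ of $n$, the $4$-rank of $\Cl(K_n)$ is a function of the numbers of prime factors of $n$ in each Frobenius class of $L_1$ and of the square classes of $n$ at a fixed finite set of places.

\begin{theorem}\label{thm:iff}
A number field admits a formula if and only if all its vertices are simple.
\end{theorem}

Since $t_T=t_{T^\perp}$, a simple vertex comes from a submodule with $T=T^\perp$. In particular no field of odd degree admits a formula. The next theorem gives families in which the formula is completely explicit. We write $r_1$ and $r_2$ for the numbers of real and complex places.

\begin{theorem}\label{thm:explicit}
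Let $K/K_0$ be a quadratic extension of number fields, ramified at $h$ finite primes. Assume one of the following.
\begin{itemize}
\item[(a)] $K/\Q$ is Galois and its group has only one element of order $2$.
\item[(b)] The permutation module of $K_0$ over $\F_2$ is semisimple, and $K$ is not contained in the Galois closure of $K_0$.
\item[(c)] $K$ is a quartic field with Galois group $D_4$.
\end{itemize}
Let $\omega_{K/K_0}(n)$ be the number of finite primes of $K_0$ that are inert in $K$ and ramified in $K_0(\sqrt n)$. Then there is $\delta>0$ such that, for all but $O(X(\log X)^{-\delta})$ squarefree $|n|\le X$,
\[
\rk_4\Cl(K_n)=\omega_{K/K_0}(n)+h+\rk_2\Cl(K)-2-r_2(K_0)-\begin{cases}r_1(K)/2&n>0,\\0&n<0.\end{cases}
\]
\end{theorem}

This covers all cyclic fields of even degree, all quadratic extensions of Galois fields of odd degree, and all sextic CM fields. The case $K_0=\Q$ is the theorem of \cite{KMS}, where the number of exceptions is bounded by $O(X/\log\log X)$ and a saving of a power of $\log X$ is expected. We find the correct power.

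\begin{theorem}\label{thm:exc}
For quadratic $K$, the number $\mathcal E(X)$ of squarefree $|n|\le X$ for which the formula of Theorem \ref{thm:explicit} fails satisfies, for every $\epsilon>0$ and large $X$,
\[
X(\log X)^{-1/4}\ll\mathcal E(X)\ll X(\log X)^{-1/4+\epsilon}.
\]
\end{theorem}

We do not give a closed form for $\mu_{t,\nu}$ in general, but we identify it in two families. For $u\in\Z$ let $\pi_u$ be the limit, as $m\to\infty$, of the distribution of the dimension of the kernel of a uniformly random linear map $\F_2^m\to\F_2^{m-u}$.

\begin{theorem}\label{thm:CL}
In the following cases there is a single vertex $t$.
\begin{itemize}
\item[(a)] $K$ has even degree $d\ge4$ and $G=S_d$. Then $t(\sigma)=1$ if all cycles of $\sigma$ have even length, and $t(\sigma)=0$ otherwise. The vertex is not simple.
\item[(b)] $K$ is multiquadratic of degree $2^r\geq 2$. Then $t(1)=0$ and $t(\sigma)=\binom{r-1}{\lfloor r/2\rfloor}$ for $\sigma\ne1$. The vertex is simple if and only if $r$ is odd.
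\end{itemize}
In either case, if $t$ is not simple and $\sqrt{-1}\notin L$, then $\mu_{t,\nu}$ is a translate of some $\pi_u$.
\end{theorem}

The translation and $u$ are computed in Section \ref{sec:CL}.

\begin{remark}
In the January 2021 version of \cite{KMS}, the constant for real $K$ does not depend on the sign of $n$. It is correct for $n>0$. For $n<0$ the real places ramify in $K_n$, and the $4$-rank is larger by one.
\end{remark}

\begin{remark}
The numbers $2^{t_T(n)}$ are Tamagawa ratios. Together with the algebraic part of \cite{KMS}, a theorem of Smith \cite[Theorem 2.6]{S2} shows that $\rk_4\Cl(K_n)-\max_Tt_T(n)$ is bounded in probability, and Koymans and Smith \cite{KS} prove such bounds in much more general families. Our subject is this bounded difference. Smith's distribution theorem \cite[Theorem 2.14]{S2} restricts the submodules, endomorphisms and self-duality of the Galois module, and we make no such restriction. In a different direction, Xu and Zhu \cite{XZ} find the distribution of the $8$-rank of $\Cl(K_n)$ in a family of negative $n$, for $K$ real quadratic of odd class number.
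\end{remark}

\subsection{Sketch of the proof of Theorem \ref{thm:main}}
As in \cite{KMS}, the $4$-rank is usually the dimension of a Selmer group plus a constant. Following Smith's use of ramification sections and symbols \cite{S1}, we write this group as the kernel of a generalised R\'edei matrix. The moments of its size are character sums, which we evaluate by the method of linked indices of Heath-Brown \cite{HB}; compare \cite{FK,S2}. The main terms are indexed by cosets of Lagrangian submodules. At a simple vertex only one term survives, and this gives (i) and (ii).

At other vertices the moments may grow too fast to determine a distribution. We then put the matrix in block triangular form, and attach to each square diagonal block an auxiliary character sum that controls its corank. This is the size of the kernel of the block, a Gauss sum, or the size of the kernel of an alternating perturbation, according as the block has no symmetry, is Hermitian, or is symmetric. The auxiliary sums have slowly growing moments, and their joint moments with the size of the Selmer group do determine the distribution. The use of parity to settle a moment problem goes back to \cite{HB}. Symmetric and Hermitian cases also occur in the work of Bartel and Morgan \cite{BM} on abelian varieties.

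\subsection{Layout of the paper}
Section \ref{sec:count} collects facts about the prime factors of $n$. Section \ref{sec:selmer} contains the algebraic reduction, and Section \ref{sec:prep} constructs the R\'edei matrix. The character sums are estimated in Section \ref{sec:linked}. We treat simple vertices in Section \ref{sec:simple} and the remaining ones in Section \ref{sec:general}.

\subsection{Conventions}
Squarefree integers have either sign and are ordered by absolute value. Probabilities and expectations $\EE$ refer to a uniformly chosen squarefree $n$ with $|n|\le X$, and $\Lambda=\log\log X$. Dimensions are over $\F_2$ unless stated otherwise, and $A^\vee=\Hom(A,\F_2)$. Quadratic residue symbols and Hilbert symbols take values in $\F_2$. Implied constants may depend on all fixed objects, but not on $n$ or $X$.

\section{Counting prime factors}\label{sec:count}

Let $\Sigma$ contain $2$, $\infty$ and the primes ramified in $L$, and be so large that the $\Sigma$-integers of each subfield of $L$ form a principal ideal domain. Our general arguments remain valid if $L$ and $\Sigma$ are enlarged. Let $L'$ be the maximal abelian extension of $L$ of exponent $2$ unramified outside $\Sigma$, and put $\Gamma=\Gal(L'/\Q)$. For a finite $\F_2[G]$-module $A$, the classes in $H^1(\Q,A)$ unramified outside $\Sigma$ are those of $H^1(\Gamma,A)$.

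A \emph{type} is a conjugacy class $c$ of $\Gamma$. Fix $\gamma_c\in c$, let $\sigma_c$ be its image in $G$, and put $\delta_c=|c|/|\Gamma|$. The type $c(p)$ of a prime $p\notin\Sigma$ is its Frobenius class. It determines the square classes of $p$ at $\Sigma$, and in particular $\varepsilon_{c(p)}=(p-1)/2\bmod 2$.

Write $n=n_0n_1$, with $n_0$ a $\Sigma$-unit and $n_1>0$ prime to $\Sigma$. Sums over $p$ will run over the prime factors of $n_1$ unless indicated otherwise. Let $N_c$ be the number of these of type $c$, and put $N=(N_c)_c$ and $\Nsp=\sum_{\sigma_c=1}N_c$. The image $\nu$ of $n$ determines $n_0$, and is determined by $n_0$ and $N\bmod2$.

\begin{theorem}[Selberg--Delange]\label{thm:SD}
Condition on a value of $n_0$. Uniformly for complex $|z_c|\le2$,
\[
\EE\prod_cz_c^{N_c}=(C(z)+o(1))(\log X)^{\sum_c\delta_c(z_c-1)},
\]
where $C$ is continuous, and positive when all $z_c>0$.
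\end{theorem}

\begin{proof}
Up to a factor that converges absolutely for $\Re s>1/2$, the Euler product is a product of complex powers of Artin $L$-functions of $L'/\Q$, in which $\zeta(s)$ has exponent $\sum\delta_cz_c$. Now apply \cite[Chapter II.5]{Te}.
\end{proof}

Take $z_c=e^{\pm\epsilon}$. This shows that $|N_c-\delta_c\Lambda|\le\eta\Lambda$ outside an event of probability $O((\log X)^{-\delta})$, for each $\eta>0$ and some $\delta=\delta(\eta)>0$. Next take $z_c=i^{a_c}e^{iy_c/\sqrt\Lambda}$. This shows that $((N_c-\delta_c\Lambda)/\sqrt\Lambda)_c$ tends to a nondegenerate Gaussian vector, and that $N\bmod4$ is asymptotically uniform and independent of it. In particular,
\begin{equation}\label{eq:forms}
|l(N)|\to\infty\text{ in probability, for every nonzero linear form }l.
\end{equation}

A \emph{cell} for the vertex $t$ is the set of $n$ with given $n_0$ and $N\bmod4$, such that all $N_c\ge1$ and the submodules maximising $\sum_cN_ct_T(\sigma_c)$ are exactly those with $t_T=t$.

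\begin{corollary}\label{cor:cells}
Every cell has a positive density, and these densities add up to $1$. The union of the cells for $t$ differs from $\mathcal N_t$ by a set of density $0$.
\end{corollary}

\begin{proof}
For $100\%$ of $n$ the maximum is attained only by optimal submodules. These have equal means, so they are compared by the Gaussian vector. Almost every linear functional attains its maximum on a polytope at a single extreme point, and each extreme point arises for a nonempty open cone of functionals. The last assertion follows from \eqref{eq:forms}, since $t_T(n)-\sum N_ct_T(\sigma_c)$ depends only on $n_0$.
\end{proof}

\section{Selmer groups}\label{sec:selmer}

\subsection{From class groups to Selmer groups}
Let $\chi$ be the quadratic character of $\sqrt n$. For a place $w$ of $K$, let $\mathcal U_w\subseteq H^1(K_w,\F_2)$ be the group of unramified classes, taken to be $0$ if $w$ is archimedean. Put $\LL_w=\{0,\chi\}$ if $w$ ramifies in $K_n$, which includes real places that become complex. Otherwise put $\LL_w=\mathcal U_w$. Let $\Sel_n\subseteq H^1(K,\F_2)$ be the group defined by these local conditions.

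Let $R$ be the set of primes of $K$ dividing $n_1$. Call $n$ \emph{generic} if $n_1>1$ and every nontrivial $\alpha\in K^*/K^{*2}$ with even valuation at all primes is a nonsquare at some prime of $R$. Since $K(\sqrt\alpha)\subseteq L'$, this holds if all $N_c\ge1$. The following is essentially \cite[Lemma 3.3 and Theorem 3.4]{KMS}. We include a proof because of the real places.

\begin{proposition}\label{prop:alg}
If $n$ is generic, then $\rk_4\Cl(K_n)=\dim\Sel_n-1+\rk_2\Cl(K)$.
\end{proposition}

\begin{proof}
Let $C$ and $C_0$ be the groups of everywhere unramified characters of $K_n$ and $K$. If $x\in C[2]$, then $\cores x\in C_0[2]$ and $\cores x\cup\chi=0$. So $\cores x$ is locally trivial on $R$, and is therefore zero. Hence $2x\mapsto\cores x$ is a well-defined homomorphism $\phi\colon2C[4]\to C_0[2]$.

Let $\theta\in\{0,\chi\}$ and $a\in H^1(K,\F_2)$. Suppose that at each place $a$ lifts to a class with values in the twist $\Z/4(\theta)$ that becomes unramified over $K_n$. We claim that $a$ has a global lift $\tilde a$ with $\res\tilde a\in C[4]$. Some global lift exists, as the obstruction is a locally trivial Brauer class. By Poitou--Tate duality and genericity, the map
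\[
H^1(K,\F_2)\to\bigoplus_{w\notin R}H^1(K_w,\F_2)/\mathcal U_w
\]
is onto. So we can adjust the lift to have the required property outside $R$. At $w\in R$ every lift has this property, because all quadratic characters of $K_w$ become unramified over $K_n$. This proves the claim.

The claim applies with $\theta=0$ to any $a\in C_0[2]$. As $\cores\res\tilde a=2\tilde a$, the map $\phi$ is onto. It also applies with $\theta=\chi$ to any $a\in\Sel_n$, since unramified classes have unramified lifts and $\chi$ lifts to a class inflated from $\Gal(K_n/K)$. Consider the exact sequence
\[
0\to\Z/4(\chi)\to\Z/4[\Gal(K_n/K)]\to\Z/4\to0.
\]
It shows that a $\Z/4$-valued character of $K_n$ has trivial corestriction if and only if it comes from $H^1(K,\Z/4(\chi))$. Thus $\res\Sel_n\subseteq\ker\phi$.

Conversely, let $x\in C[4]$ have $\cores x=0$. By the same sequence, $2x=\res a$ for some $a\in H^1(K,\F_2)$. If $w$ is unramified in $K_n$, then $a_w\in\mathcal U_w$. If $w$ is ramified, the nontrivial automorphism of $K_n/K$ fixes the localisation of $x$, which is unramified, and also sends $x$ to $-x$. So $2x$ vanishes locally and $a_w\in\{0,\chi\}$. Hence $\ker\phi=\res\Sel_n\cong\Sel_n/\langle\chi\rangle$.
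\end{proof}

By Shapiro's lemma we regard $\Sel_n$ as the subgroup of $H^1(\Q,M)$ defined by the conditions $\LL_v=\bigoplus_{w\mid v}\LL_w$. For $p\mid n_1$ with Frobenius $\sigma$ we have $\LL_p=\chi\cup M^\sigma$.

\subsection{Degrees of submodules}
\begin{definition}
A \emph{datum} is a finite $\F_2[G]$-module $A$ with subspaces $D_c\subseteq A^{\sigma_c}$ and $E_c\subseteq(A^\vee)^{\sigma_c}$ for each type $c$, such that $D_c=A$ and $E_c=A^\vee$ when $\sigma_c=1$. Its \emph{degree} is the linear form
\[
\deg A=\sum_cN_c(\dim D_c-\dim E_c).
\]
A morphism is a $G$-map that respects the subspaces $D_c$ and $E_c^\perp$.
\end{definition}

Submodules and quotients inherit $D_c$ and $E_c^\perp$ by intersection and projection. The dual $A^\vee$ is a datum, with $D_c$ and $E_c$ exchanged. The degree is additive in exact sequences, and for $B\subseteq A$ we have
\begin{equation}\label{eq:deg}
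\begin{split}
\deg B&=\sum_cN_c\big(\dim(B\cap D_c)+\dim(B\cap E_c^\perp)-\dim B\big)\\
&=\sum_cN_c\big(\dim(B\cap D_c)+\dim(B^\perp\cap E_c)-\dim E_c\big).
\end{split}
\end{equation}
For given $N$, put $\tau(A)=\max_B\deg B$, and call $B$ a \emph{maximiser} if it attains this value. If there is a unique maximiser, let $\mathrm{gap}(A)$ be the least value of $\tau(A)-\deg B$ over the other submodules. We make $M\cong M^\vee$ a datum by $D_c=E_c=M^{\sigma_c}$. Then $\deg T=\sum N_ct_T(\sigma_c)$.

The next lemma is a form of the usual Harder--Narasimhan formalism.

\begin{lemma}\label{lem:HN}
\begin{itemize}
\item[(a)] $\deg(B+B')+\deg(B\cap B')\ge\deg B+\deg B'$. So there is a smallest and a largest maximiser.
\item[(b)] For $U\subseteq A_1\oplus A_2$ we have $\deg U\le\deg(U\cap A_1)+\deg(\mathrm{pr}_2U)$, and symmetrically. So $\tau(A_1\oplus A_2)=\tau(A_1)+\tau(A_2)$.
\item[(c)] $\deg B^\perp=\deg B-\deg A$.
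\item[(d)] If a $G$-stable coset $w+B$ meets $D_c$ whenever $N_c>0$, then $\deg(B+\F_2w)\ge\deg B$.
\item[(e)] Fix $N$ with all $N_c>0$. The data with $\deg A=\tau(A)=0$ form an abelian category, in which the subobjects are the submodules of degree $0$.
\end{itemize}
\end{lemma}

\begin{proof}
Parts (a)--(d) follow term by term from \eqref{eq:deg}. For a morphism $f\colon A\to A'$ in (e) we have $0\le\deg(A/\ker f)\le\deg(\operatorname{im}f)\le0$. Equality in the middle makes $A/\ker f\to\operatorname{im}f$ an isomorphism of data. The other equalities show that the kernel, image and cokernel lie in the category.
\end{proof}

We call the simple objects in (e) \emph{stable}. If $S$ is stable, then $\End S$ is a finite field $\F_q$, and the subobjects of $S^k$ are the $S\otimes_{\F_q}W$ for subspaces $W\subseteq\F_q^k$.

\section{Preparation of the sums}\label{sec:prep}

\subsection{Symbols}
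A \emph{marking} of a prime $p$ of type $c$ is a prime of $L'$ above $p$ with Frobenius $\gamma_c$. From now on the primes $p\mid n_1$ are marked uniformly and independently, and probabilities include this choice.

Let $\q_p$ be the prime of $L$ below the marking and put $F_c=L^{\sigma_c}$. Let $\pi_p$ generate $\q_p\cap F_c$ in the $\Sigma$-integers of $F_c$. By class field theory, the quotient of $\prod_{w\mid\Sigma}F_{c,w}^*/F_{c,w}^{*2}$ by the $\Sigma$-units is the Galois group of a subextension of $L'/F_c$, and $\pi_p$ maps to $\gamma_c$. We may therefore choose $\pi_p$, once for each marked prime, so that \emph{its square classes above $\Sigma$ depend only on $c$}.

For $\q=g\q_p$ put $F_\q=gF_c$ and $\pi_\q=g\pi_p$. For distinct primes $\q,\q'$ of $L$ dividing $n_1$, let $[\q'/\q]$ be the quadratic residue symbol of $\pi_{\q'}$ at $\q\cap F_{\q'}$. It is invariant under $G$. For any $\q,\q'$, let $h(\q,\q')$ be the sum of the Hilbert symbols $(\pi_\q,\pi_{\q'})$ over the places of $F_\q F_{\q'}$ above $\Sigma$. Then $h(\q_p,g\q_{p'})$ depends only on $c(p)$, $c(p')$ and $g$.

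\begin{lemma}\label{lem:rec}
We have $h(\q,\q')=[\q'/\q]+[\q/\q']$ for $\q\ne\q'$, and $h(\q_p,\q_p)=\varepsilon_{c(p)}$. If $g\in G$ exchanges $\q_p$ and $g\q_p\neq\q_p$, then $[g\q_p/\q_p]$ depends only on $c(p)$ and $g$.
\end{lemma}

\begin{proof}
Put $F=F_\q F_{\q'}$. Outside $\Sigma$, the element $\pi_\q$ is a uniformiser at $\q\cap F$ and a unit elsewhere. The fields $F$ and $F_{\q'}$ have the same completion at $\q$. The first two assertions are therefore Hilbert reciprocity in $F$.

For the last one, take $\q=\q_p$ and $\q'=g\q$. Then $g$ induces an involution of $F$; let $F^+$ be its fixed field. Consider the binary quadratic form $\Tr_{F/F^+}(\pi_\q x^2)$ over $F^+$. Above $\Sigma$ its Hasse invariants depend only on $c(p)$ and $g$. At $\q\cap F^+$ it is the diagonal form $\langle\pi_\q,\pi_{\q'}\rangle$, with Hasse invariant $[\q'/\q]$. At all other places it is unimodular. The product formula finishes the proof.
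\end{proof}

The last assertion is a version of the analysis of spins of involutions in \cite[Section 12]{FIMR}.

For a datum $A$ put $\DD(A)=\bigoplus_pD_{c(p)}$ and $\EB(A)=\bigoplus_pE_{c(p)}$. We call $x=(x_p)\in\DD(A)$ a \emph{labelling}, and put $x_{g\q_p}=gx_p$. Let $s(x)=(\sum_{c(p)=c}x_p)_c$, and let $\DD^0(A)$ and $\EB^0(A)$ be the kernels of $s$. A function of $(n,x)$ is \emph{periodic} if it depends only on $n_0$ and on the numbers $\#\{p:c(p)=c,\ x_p=y\}$ modulo $4$. For a $G$-invariant function $f$ on $A\times A$ with values in an $\F_2$-vector space, put
\[
\Psi_f(x)=\sum_{(\q,\q')}[\q'/\q]\,f(x_\q,x_{\q'}),
\]
summed over the $G$-orbits of ordered pairs of distinct primes of $L$ dividing $n_1$.

\begin{lemma}\label{lem:periodic}
If $f$ is symmetric on the labels above $p$, the part of $\Psi_f(x)$ with $\q,\q'\mid p$ depends only on $(c(p),x_p)$. On labellings such that $f$ is symmetric on all labels, $\Psi_f$ is periodic.
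\end{lemma}

\begin{proof}
An orbit and its reverse, if distinct, together contribute $h(\q,\q')f(x_\q,x_{\q'})$. Orbits equal to their reverse are covered by the last part of Lemma \ref{lem:rec}. This proves the first assertion. It also shows that a pair $p\ne p'$ contributes a symmetric function of $(c(p),x_p)$ and $(c(p'),x_{p'})$. Finally, $\binom m2\bmod2$ depends only on $m\bmod4$.
\end{proof}

\subsection{The R\'edei form}
The norm of $\pi_p$ to $\Q$ is $p$ times a $\Sigma$-unit whose square class depends only on $c(p)$. Let $\beta_p$ be the Legendre symbol at $p$ of the $\Sigma$-unit $n/\prod_{p'}\mathrm N\pi_{p'}$. It depends only on $c(p)$, $n_0$ and $N\bmod2$. Define a bilinear form on $\DD(A)\times\EB(A)$ by
\[
\RR_A(a,b)=\sum_{(\q,\q')}[\q'/\q]\langle a_\q+a_{\q'},b_\q\rangle+\sum_p\beta_p\langle a_p,b_p\rangle .
\]
For a submodule $B$ it vanishes on $\DD(B)\times\EB(A/B)$. So it is block triangular, with diagonal blocks $\RR_B$ and $\RR_{A/B}$.

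\begin{lemma}\label{lem:transpose}
If $s(a)=0$, then $\RR_A(a,b)+\RR_{A^\vee}(b,a)=\sum_p\varepsilon_{c(p)}\langle a_p,b_p\rangle$.
\end{lemma}

\begin{proof}
The left side is $\sum h(\q,\q')\langle a_{\q'},b_\q\rangle$ over the orbits with $\q\ne\q'$. The orbits with $\q=\q'$ would contribute the right side. The sum over all orbits is a bilinear function of $s(a)$ and $s(b)$, and so vanishes.
\end{proof}

A \emph{bordered form} on $A$ is a pairing of $P_1\oplus\DD(A)$ with $P_2\oplus\EB(A)$ of the shape
\[
\big((u,a),(v,b)\big)\mapsto\RR_A(a,b)+J\big((u,s(a)),(v,s(b))\big).
\]
Here $P_1,P_2$ are finite $\F_2$-vector spaces, $J$ is bilinear, and all three depend only on $\nu$.

\begin{lemma}\label{lem:border}
The group $\Sel_n$ is isomorphic to the left kernel of a bordered form on $M$.
\end{lemma}

\begin{proof}
For $a\in\DD(M)$ put $\mathcal B(a)=\sum_p\cores_{F_{c(p)}/\Q}(\pi_p\cup a_p)$. Fix $p$, write $\sigma=\sigma_{c(p)}$, and let $\sum'$ run over the $\langle\sigma\rangle$-orbits of primes $\q'\ne\q_p$ dividing $n_1$. We have $H^1(\Q_p,M)=(\chi\cup M^\sigma)\oplus M/(\sigma-1)M$, where unramified classes are evaluated at Frobenius.

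By the double coset formula, $\mathcal B(a)$ restricts at $\q_p$ to $\pi_p\cup a_p$ plus the unramified class $\sum'[\q'/\q_p]a_{\q'}$. Write each $\mathrm N\pi_{p'}$ as a product of local norms at $p$. This shows that the unit $n/\pi_p\in\Q_p$ has residue symbol $\beta_p+\sum'[\q'/\q_p]$. So the two components of $\mathcal B(a)$ at $p$ are
\[
\chi\cup a_p\qquad\text{and}\qquad\beta_pa_p+{\sum}'[\q'/\q_p](a_p+a_{\q'}).
\]
Every class unramified outside $\Sigma$ and $n_1$ is thus uniquely $u+\mathcal B(a)$ with $u\in P_1=H^1(\Gamma,M)$. Let $P_2$ be the dual of $\bigoplus_{v\in\Sigma}H^1(\Q_v,M)/\LL_v$. We test the conditions at $\Sigma$ against $P_2$, and the second components against $\EB(M)$. The resulting pairing has the required shape, since the restriction of $u$ at $p$ depends only on $c(p)$, and the restriction of $\mathcal B(a)$ at $\Sigma$ depends only on $s(a)$.
\end{proof}

\section{Linked primes}\label{sec:linked}

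\subsection{Toolbox}
Let $F$ be a fixed number field of degree $d$, and let $\psi$ be a nonprincipal ray class character whose modulus has norm $m$. We use Landau's bound \cite{La}, in a weak form, and the Siegel--Walfisz theorem \cite{Go}:
\begin{align}
\sum_{\mathrm N\mathfrak a\le x}\psi(\mathfrak a)&\ll m\,x^{1-1/d},\label{eq:landau}\\
\sum_{\mathrm N\mathfrak p\le x}\psi(\mathfrak p)&\ll_H x(\log x)^{-H}\qquad\text{if }m\le(\log x)^H.\label{eq:SW}
\end{align}

\begin{lemma}\label{lem:sieve}
Let $2\le P,Y\le X$. Let $\psi$ run over at most $Y$ distinct primitive quadratic characters of $F$ whose conductors have norm $O(Y^d)$. There is $\delta=\delta(d)>0$ such that, for any coefficients $|b(\mathfrak p)|\le1$,
\[
\sum_\psi\Big|\sum_{\mathrm N\mathfrak p\le P}b(\mathfrak p)\psi(\mathfrak p)\Big|\ll YP(Y^{-\delta}+P^{-\delta})\log X.
\]
\end{lemma}

\begin{proof}
Put $e=d(2d+1)$, and let $j$ be minimal with $P^j\ge Y^e$. The $j$-th power of the inner sum is $\sum_{\mathrm N\mathfrak a\le P^j}b_j(\mathfrak a)\psi(\mathfrak a)$, where $\sum|b_j(\mathfrak a)|^2\le j!(dP)^j$. By \eqref{eq:landau}, the Gram matrix of the characters on this range has absolute row sums $\ll P^j+Y^{2d+1}P^{j(1-1/d)}\ll P^j$. So the $2j$-th powers of the absolute values add up to $O(j!(dP^2)^j)$. H\"older's inequality gives the bound $O(\sqrt j\,PY^{1-1/2j})$. Either $j=1$, or $j\le2e\log Y/\log P$ and so $Y^{-1/2j}\le P^{-1/4e}$.
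\end{proof}

\subsection{Admissible sums}
Let $V$ be a datum with a $G$-invariant quadratic form $Q$, whose polar form is nondegenerate and identifies each $D_c$ with $E_c$. An \emph{admissible sum} is a function
\begin{equation}\label{eq:adm}
\Phi(n)=2^{-\tau(V)/2}\,|\DD(V)|^{-1/2}\sum_{x\in\DD(V)}\rho(x)(-1)^{\Psi_f(x)},
\end{equation}
where $\rho$ is real and periodic, and $f\colon V\times V\to\F_2$ is $G$-invariant with
\[
f(y,y')+f(y',y)=Q(y+y').
\]
Products of admissible sums are admissible, by Lemma \ref{lem:HN}(b).

Here is the basic example. Let $k(n)$ be the dimension of the left kernel of a bordered form on $A$. Take $V=A\oplus A^\vee$, with $Q(a,b)=\langle a,b\rangle$ and $f((a,b),(a',b'))=\langle a+a',b\rangle$. Then $\tau(V)=2\tau(A)-\deg A$, so the normalising factor in \eqref{eq:adm} is $2^{-\tau(A)}|\EB(A)|^{-1}$. By orthogonality of characters, $2^{k(n)-\tau(A)}$ is admissible.

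A \emph{Lagrangian} is a submodule $U=U^\perp$ of $V$ on which $Q$ vanishes. For a $G$-stable coset $w+U$ of a Lagrangian, let $\Phi_{w+U}$ be the part of \eqref{eq:adm} in which all labels lie in $w+U$. Let $\Phi^*$ be the sum of these \emph{terms} over all such cosets. By \eqref{eq:deg} and Lemma \ref{lem:periodic},
\begin{equation}\label{eq:term}
\Phi_{w+U}=2^{(\deg U-\tau(V))/2}\,\Theta_{w+U}.
\end{equation}
Here $\Theta_{w+U}$ is the average of a periodic function over the labellings in $w+U$, or $0$ if there are none. In particular $\Phi^*$ is a bounded function of $(n_0,N)$.

\begin{theorem}\label{thm:analytic}
Given $\epsilon>0$ and finitely many admissible sums, there is an event $\mathcal G$ of probability $1-O(1/\log X)$ such that each of these sums $\Phi$ satisfies
\[
\EE\big[\mathbf 1_{\mathcal G}\,W\cdot(\Phi-\Phi^*)\big]\ll(\log X)^{-1}+(\log X)^\epsilon\,\EE\big[W2^{-\Nsp}\big],
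\]
uniformly over functions $W=W(n_0,N)$ with values in $[0,1]$.
\end{theorem}

Note that $\EE\,2^{-\Nsp}\ll(\log X)^{-1/(2|G|)}$ by Theorem \ref{thm:SD}.

\begin{proof}
We may assume $V\ne0$. Let $\eta>0$ be small, and put $\lambda=e^{2/\eta}$ and $z=\exp((\log X)^{1/\lambda})$. Call $p$ \emph{large} if $p>z$, and \emph{small} otherwise. Let $\mathcal G$ be the event that $n_1$ has at most $4\Lambda$ prime factors, of which at most $\eta\Lambda$ are small. The means of $2^{\omega(n)}$ and $\lambda^{\#\{p\text{ small}\}}$ are $O(\log X)$, so $\mathcal G$ has the stated probability.

Given a labelling, say that $p$ and $p'$ are \emph{linked} if $Q(x_\q+x_{\q'})=1$ for some $\q\mid p$ and $\q'\mid p'$. We allow $p=p'$. A \emph{pivot} is a large prime that is either linked to another large prime, or linked to some other prime but not to itself.

\emph{Labellings without a pivot.} Two self-linked primes with the same label are linked to each other. So at most $|V|$ large primes are self-linked. Call the other large primes \emph{regular}; they are linked to nothing. The labels $x_\q$ above regular primes affinely span a $G$-stable coset $w+U$. Here $Q(U)=0$, and all labels lie in $w+U^\perp$. If there are no regular primes, take $U=0$.

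Suppose $U\ne U^\perp$. As $\dim V$ is even, $\dim U^\perp\ge\dim U+2$. The number of labellings that give this coset is at most
\[
(4\Lambda+1)^{|V|}\,|V|^{\eta\Lambda+|V|}\prod_p|U\cap D_{c(p)}|.
\]
By \eqref{eq:deg} the last product is at most $|\DD(V)|^{1/2}\,2^{(\deg U)/2-\Nsp}$. For small $\eta$, these labellings therefore contribute $O((\log X)^\epsilon2^{-\Nsp})$ to $\Phi$. Each is counted boundedly often in $\Phi^*$. The labellings with $U=U^\perp$ are counted exactly once in $\Phi^*$, and those with a pivot are not counted at all.

\emph{Labellings with a pivot.} Sum over the choice of a pivot $p$, dividing by the number of pivots. Fix its type $c$ and its label $y$, and fix $n/p$ with its markings and labels. On $\mathcal G$ there are $(\log X)^{O(1)}$ choices of labels. Put $n'=|n|/p$, and let $p$ vary over the marked primes of type $c$ in $(z,X/n']$ that do not divide $n'$. All weights and conditions stay constant, except for the sign $(-1)^{\Psi_f}$.

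The pairs with both members above $p$ contribute a sign $b(p)$ that does not depend on $n/p$. By Lemma \ref{lem:periodic} it is constant unless $p$ is self-linked. By Lemma \ref{lem:rec}, the pairs with exactly one member above $p$ contribute to $\Psi_f$ a constant plus
\[
\sum_{\q'}Q(y+x_{\q'})[\q_p/\q'],
\]
summed over the $\langle\sigma_c\rangle$-orbits of primes dividing $n_1/p$. This is the Jacobi symbol of $\pi_p$ modulo a squarefree ideal of $F_c$. Let $\alpha$ generate that ideal in the $\Sigma$-integers. By Hilbert reciprocity the corresponding sign is a constant times $\psi(\q_p\cap F_c)$, where $\psi$ is the character of $\sqrt\alpha$. The rational primes outside $\Sigma$ above which $\psi$ ramifies are exactly the other primes linked to $p$. Let $m>1$ be their product. By the definition of a pivot, $b$ is constant if $m\le z$.

Marked primes of type $c$ correspond to the degree one primes of $F=(L')^{\gamma_c}$ outside $\Sigma$ with Artin symbol $\gamma_c$ in the cyclic extension $L'/F$. We regard $\psi$ as a character of $F$. Its conductor has norm $O(m^{[F:\Q]})$, and different $m$ give different characters. The condition $p\nmid n'$ can be dropped with negligible error, because $n'\le X/z$. It remains to prove, for fixed $c,y$ and every $H$, that
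\begin{equation}\label{eq:goal}
\sum_{n'\le X/z}\ \sum_{m\mid n'}\ \max_\psi\Big|\sum_{z<p\le X/n'}b(p)\psi(p)\Big|\ll X(\log X)^{-H},
\end{equation}
where $m$ and $\psi$ are as just described.

Let $H_1$ be large in terms of $H$, and $H_2$ large in terms of $H_1$. For $m\le(\log X)^{H_2}$ the function $b$ is constant. Detect the Artin symbol by the characters of $\Gal(L'/F)$. Their products with $\psi$ are ramified outside $\Sigma$, hence nonprincipal. Since $\log z$ is a fixed power of $\log X$, the required bound follows from \eqref{eq:SW}.

For larger $m$, cut $(z,X]$ into $O((\log X)^{H_1+1})$ intervals with ratio $1+(\log X)^{-H_1}$. The interval containing $X/n'$ contributes $O(X(\log X)^{2-H_1})$ in total, by the trivial bound. Now fix an interval with upper end $P\le X/n'$ and a range $Y<m\le2Y$. There are at most $X/(YP)$ values of $n'/m$. By Lemma \ref{lem:sieve} the contribution is $O(X((\log X)^{-\delta H_2}+z^{-\delta})\log X)$. Summing over the intervals and over dyadic $Y$ gives \eqref{eq:goal}.
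\end{proof}

\section{The $4$-rank at a simple vertex}\label{sec:simple}

Consider a bordered form on $A$, with left kernel of dimension $k(n)$, and a submodule $T$. Let $\mathcal A_T\subseteq P_1\oplus\DD(T)$ be the subspace orthogonal to $P_2\oplus\EB(A/T)$, and put
\[
k_T=\dim\mathcal A_T-\dim\EB(T).
\]
Only $J$ enters into the definition of $\mathcal A_T$. Hence $k_T-\deg T$ is a bounded function of $(n_0,N)$. If all $N_c\ge1$, then $s$ is onto, and $k_T-\deg T$ depends only on $\nu$. The bordered form induces a pairing of $\mathcal A_T$ with $\EB(T)$, and therefore
\begin{equation}\label{eq:lower}
k(n)\ge k_T+\dim(\text{right kernel of this pairing})\ge k_T.
\end{equation}
For $\Phi=2^{k(n)-\tau(A)}$, orthogonality of characters gives
\begin{equation}\label{eq:split}
\Phi_{T\oplus T^\perp}=2^{k_T-\tau(A)}.
\end{equation}

\begin{proposition}\label{prop:unique}
Let $W$ be the indicator of a set of pairs $(n_0,N)$ on which $T$ is the unique maximiser of $A$. For every $\epsilon>0$,
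\[
\EE\big[W\,\mathbf 1_{k(n)\ne k_T}\big]\ll\EE\big[W2^{-\mathrm{gap}(A)}\big]+(\log X)^{\epsilon-1/(2|G|)}.
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:HN}(b) and (c), $T\oplus T^\perp$ is the unique maximiser of $V=A\oplus A^\vee$. By (d), its other $G$-stable cosets carry no labellings. Let $U$ be another Lagrangian. By (b) and (c) we have $\deg U\le2\deg B-\deg A$, both for $B=U\cap A$ and for $B=\mathrm{pr}_1U$. One of these differs from $T$, so the terms belonging to $U$ are $O(2^{-\mathrm{gap}(A)})$. Thus $\Phi^*=2^{k_T-\tau(A)}+O(2^{-\mathrm{gap}(A)})$.

By \eqref{eq:lower} the difference $\Phi-2^{k_T-\tau(A)}$ is nonnegative, and it is $\gg1$ when $k(n)\ne k_T$. Now apply Theorem \ref{thm:analytic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i) and (ii)]
Apply Proposition \ref{prop:unique} to the form of Lemma \ref{lem:border}, on a cell for the simple vertex $t=t_T$. The gap tends to infinity in probability by \eqref{eq:forms}. So $\dim\Sel_n=k_T$ for $100\%$ of the cell, and $k_T-t(n)$ depends only on $\nu$. Proposition \ref{prop:alg} gives (i). If $T$ is the only optimal submodule, then outside an event of probability $O((\log X)^{-\delta})$ all $N_c\ge1$ and $T$ is the unique maximiser, with gap $\gg\Lambda$. This gives (ii).
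\end{proof}

\subsection{A formula for the constant}
Let $\LL_v(T)$ be the preimage of $\LL_v$ in $H^1(\Q_v,T)$, and put
\[
e_T(n)=\rk_2\Cl(K)-\dim(M/T)^G-\dim(T^\vee)^G+\sum_v\big(\dim\LL_v(T)-\dim H^0(\Q_v,T)\big).
\]
Outside $\Sigma$, the summand is $t_T(\sigma_{c(p)})$ at $p\mid n_1$ and $0$ elsewhere. Let $H^1_*(A)\subseteq H^1(G,A)$ consist of the classes that vanish on every cyclic subgroup.

\begin{lemma}\label{lem:constant}
Suppose that no nonzero class in $H^1(\Gamma,M/T)$ or $H^1(\Gamma,T^\vee)$ is locally trivial at all $p\mid n_1$. Then $k_T-1+\rk_2\Cl(K)=e_T(n)$. The hypothesis holds if all $N_c\ge1$ and $H^1_*(M/T)=H^1_*(T^\vee)=0$.
\end{lemma}

\begin{proof}
The group $\mathcal A_T$ consists of the classes unramified outside $\Sigma$ and $n_1$ that satisfy the conditions at $\Sigma$, and whose image in $H^1(\Q,M/T)$ is trivial at all $p\mid n_1$. By hypothesis this image is zero. So $\mathcal A_T$ is the image of the Selmer group $\mathcal S\subseteq H^1(\Q,T)$ with no condition at $p\mid n_1$ and the conditions $\LL_v(T)$ elsewhere. The kernel of $\mathcal S\to\mathcal A_T$ has dimension $\dim(M/T)^G-1+\dim T^G$. The dual Selmer group vanishes by hypothesis. The Greenberg--Wiles formula \cite[Theorem 8.7.9]{NSW} therefore gives
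\[
\dim\mathcal S=\dim T^G-\dim(T^\vee)^G+\sum_{v\in\Sigma}\big(\dim\LL_v(T)-\dim H^0(\Q_v,T)\big)+\dim\DD(T).
\]
The first assertion follows. If all $N_c\geq 1$, a class that is trivial at all $p\mid n_1$ vanishes on every cyclic subgroup of $\Gamma$. It then vanishes on $\Gal(L'/L)$, where it is a homomorphism, and so comes from $H^1_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
Let $T_0\subseteq M$ be the image of the permutation module $M_0$ of $K_0$ under pullback. Then $T_0=T_0^\perp$ and $M/T_0\cong T_0^\vee\cong M_0$. We first show that $T_0$ is the only optimal submodule. By Lemma \ref{lem:HN}(a) and (c), every $T$ satisfies
\[
t_T\le t_{T\cap T_0}+t_{T^\perp\cap T_0}-t_{T_0}.
\]
So it suffices to prove that $\sum_\sigma t_T(\sigma)<\sum_\sigma t_{T_0}(\sigma)$ for $T\subsetneq T_0$.

Call a cycle of $\sigma$ on $\Hom(K_0,L)$ \emph{inert} or \emph{split} according as one or two cycles on $\Hom(K,L)$ lie above it. An element of $M_0$ lies in $(\sigma-1)M$ exactly when it has sum zero on each split cycle. Let $Y$ be the orthogonal complement of $T$ in $M_0$, and let $Y^\sigma_{\rm split}$ be the part of $Y^\sigma$ supported on split cycles. Then \eqref{eq:deg} gives
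\begin{equation}\label{eq:cycles}
t_T(\sigma)=\dim T^\sigma-\#\{\text{split cycles}\}+\dim Y^\sigma_{\rm split}.
\end{equation}
In particular $t_{T_0}(\sigma)$ is the number of inert cycles.

In case (a), $t_T(\sigma)=0$ if $\sigma$ has odd order. Otherwise all cycles are inert, so $t_T(\sigma)\le\dim T^\sigma\le t_{T_0}(\sigma)$. The last inequality is strict for the involution.

In case (b), semisimplicity gives $\dim T^\sigma+\dim Y^\sigma=\dim M_0^\sigma$. Hence $t_{T_0}(\sigma)-t_T(\sigma)=\dim Y^\sigma/Y^\sigma_{\rm split}\geq 0$. Some $\sigma$ acts trivially on $M_0$ and has an inert cycle. The nonzero submodule $Y$ has a vector that does not vanish on this cycle, so the inequality is strict for this $\sigma$.

In case (c), the sums $\sum_\sigma t_T(\sigma)$ for the three submodules $T$ of $T_0$ are $0$, $5$ and $6$.

By Shapiro's lemma $H^1_*(M_0)=0$. So Lemma \ref{lem:constant} and the proof of Theorem \ref{thm:main}(ii) show that, with the stated number of exceptions,
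\[
\rk_4\Cl(K_n)=e_{T_0}(n)=\rk_2\Cl(K)-2+\sum_u(\dim\LL'_u-1).
\]
Here $u$ runs over the places of $K_0$, and $\LL'_u\subseteq H^1(K_{0,u},\F_2)$ is the preimage of $\LL_w$ for $w\mid u$. For finite $u$ its dimension is $2$ if $u$ ramifies in $K$, or if $u$ is inert and $\chi$ ramifies at $u$; otherwise it is $1$. For infinite $u$ its dimension is $0$ if $u$ is complex, or if $w$ is real and $n>0$; otherwise it is $1$.
\end{proof}

\subsection{The exceptional set for quadratic fields}
\begin{proof}[Proof of Theorem \ref{thm:exc}]
Put $T=T_0\cong\F_2$ and $\Nin=\sum_{\sigma_c\ne1}N_c$. The submodules $0,T,M$ have degrees $0,\Nin,0$.

For each $\alpha$ in the definition of generic, at least a quarter of all rational primes lie below a prime at which $\alpha$ is a nonsquare. By Theorem \ref{thm:SD} with $z_c\in\{0,1\}$, the probability that $n$ is not generic is $O((\log X)^{-1/4})$. Similarly, the probability that $\Nin=0$ or that the hypothesis of Lemma \ref{lem:constant} fails is $O((\log X)^{-1/2})$. As $\EE\,2^{-\Nin}\asymp(\log X)^{-1/4}$, Proposition \ref{prop:unique} gives the upper bound.

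For the lower bound, let $W$ be the indicator of the conditions that all $N_c\ge1$, that $\Nsp\ge0.45\Lambda$, and that $\Nin\le0.3\Lambda$. Under the weight $2^{-\Nin}$, Theorem \ref{thm:SD} shows that $N_c/\Lambda$ concentrates at $\delta_c$ for split types and at $\delta_c/2$ for inert types. So $\EE[W2^{-\Nin}]\asymp(\log X)^{-1/4}$. Also $2^{-\Nsp}\le(\log X)^{-1/10}2^{-\Nin}$ when $W=1$. Consider the admissible sum
\[
\Phi=\#\{b\in\EB^0(T):\RR_T(\,\cdot\,,b)=0\}=|\DD(T)|^{-1}\sum_{a\in\DD(T),\ b\in\EB^0(T)}(-1)^{\RR_T(a,b)}.
\]
Each $b$ counted here lifts to $\EB^0(M)$, and so lies in the right kernel in \eqref{eq:lower}. Hence $n$ is an exception if $W=1$ and $\Phi>1$.

When $W=1$ there are three cosets that carry labellings. The coset $b=0$ contributes $1$, and the coset $a=0$ contributes $|\EB^0(T)|/|\DD(T)|\gg2^{-\Nin}$. The coset $a=1$ contributes the sum of a character over a group, which is nonnegative. So $\Phi^*-1\gg2^{-\Nin}$. As in Proposition \ref{prop:unique}, $(\Phi^2)^*-1\ll2^{-\Nin}$. Since $\Phi\geq1$, Theorem \ref{thm:analytic} gives
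\[
\EE[\mathbf 1_{\mathcal G}W(\Phi-1)]\gg(\log X)^{-1/4},\qquad\EE[\mathbf 1_{\mathcal G}W(\Phi-1)^2]\le\EE[\mathbf 1_{\mathcal G}W(\Phi^2-1)]\ll(\log X)^{-1/4}.
\]
The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\section{The $4$-rank in the general case}\label{sec:general}

Fix a cell and put $Z=\dim\Sel_n-\tau(M)$. On the cell, $Z$ differs from $\rk_4\Cl(K_n)-t(n)$ by a constant. Let $B_0\subset\dots\subset B_r$ be a maximal chain of maximisers of $M$. The quotients $S_i=B_i/B_{i-1}$ are stable. Let $d_i$ be the corank of the square matrix $\RR_{S_i}$.

The data $B_0$ and $M/B_r$ have the unique maximisers $B_0$ and $0$. By Proposition \ref{prop:unique}, the left kernels of their R\'edei forms have dimensions $\tau(M)$ and $0$ for $100\%$ of the cell. For these $n$, block triangularity shows that the left kernel of $\RR_M$ has dimension at most $\tau(M)+\sum d_i$. It has dimension at least $\tau(M)+d_i$, because the right kernel of $\RR_{B_i}$ contains that of $\RR_{S_i}$. The border has bounded rank. So there is a constant $C$ such that, for $100\%$ of the cell,
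\begin{equation}\label{eq:sandwich}
\max(0,d_1,\dots,d_r)-C\le Z\le d_1+\dots+d_r+C.
\end{equation}

\subsection{Passing to the limit}
\begin{lemma}\label{lem:limit}
Let $X\to\infty$ along a sequence. Condition on events inside the cell that depend only on $N$ and $X$ and have probability $\gg1$. Let $\Phi$ be an admissible sum.
\begin{itemize}
\item[(a)] The laws of $\Phi$ are tight. If they converge, then the limit has all moments, and its mean is the limit of the means of $\Phi^*$.
\item[(b)] Suppose that $\tau(V)$ is given on the cell by a linear form. Then each $\Phi_{w+U}$ tends in probability to a constant that depends only on the cell. This constant is zero unless $\deg U$ is that linear form.
\end{itemize}
\end{lemma}

\begin{proof}
By Theorem \ref{thm:analytic}, each even power of $\Phi$ has bounded mean outside an event of probability $o(1)$. This gives tightness and the uniform integrability needed for (a).

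For (b), expand the periodic function in \eqref{eq:term} in characters modulo $4$. Then $\Theta_{w+U}$ is a fixed linear combination of products $\prod_c\lambda_c^{N_c}$, where each $\lambda_c$ is an average of fourth roots of unity. Either $|\lambda_c|<1$ or $\lambda_c^4=1$, so $\Theta_{w+U}$ converges on the cell. The exponent $\deg U-\tau(V)\leq 0$ either vanishes identically or tends to $-\infty$ in probability, by \eqref{eq:forms}.
\end{proof}

Let $U$ be a Lagrangian of $V=A\oplus A^\vee$. Call it \emph{split} if $U=B\oplus B^\perp$ for some $B$. This is equivalent to $\langle a',b\rangle=0$ for all $(a,b),(a',b')\in U$. Call it \emph{flat} if this equation holds on $U\cap(D_c\oplus E_c)$ for each $c$ with $\varepsilon_c=1$.

\begin{lemma}\label{lem:flat}
If $U$ is flat, then $(a,b)\mapsto\RR_A(a,b)$ is linear on $\DD^0(U)$. Otherwise the average of $(-1)^{\RR_A(a,b)}$ over any coset of $\DD^0(U)$ in $\DD(V)$ tends to $0$ as $\min_cN_c\to\infty$. In that case the terms $\Phi_{w+U}$ of any bordered form on $A$ tend to $0$.
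\end{lemma}

\begin{proof}
The polar form of this quadratic form on $\DD^0(U)$ is $\RR_A(a,b')+\RR_A(a',b)$. As $U$ is isotropic, $\RR_A(a,b')=\RR_{A^\vee}(b,a')$ term by term. By Lemma \ref{lem:transpose} the polar form is therefore $\sum_p\varepsilon_{c(p)}\langle a'_p,b_p\rangle$. It vanishes if $U$ is flat. Otherwise it has rank at least $N_c-O(1)$ for some $c$, and the average is $O(2^{-N_c/2})$. The last assertion follows because the border involves a labelling only through $s$.
\end{proof}

\subsection{Stable blocks}
\begin{proposition}\label{prop:xi}
Let $S=S_i$. There are a real number $\theta$ with $|\theta|\ge2$ and a linear combination $\xi$ of admissible sums, each with $\tau(V)=0$ on the cell, that have the following properties. On the cell, $\xi=\theta^j$ for an integer $j\ge0$ with $d_i\ll j+1$. Every subsequential limit of the law of $\xi$ on the cell satisfies
\begin{equation}\label{eq:growth}
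\EE|\xi|^k\le|\theta|^{k^2/4+O(k)}\qquad(k\ge1).
\end{equation}
\end{proposition}

\begin{proof}
Let $\End S=\F_q$, and write $\Tr$ for the trace from $\F_q$ to $\F_2$. If $S\cong S^\vee$, transposition is an involution of the nonzero $\F_2$-space $\Hom(S,S^\vee)$, so it fixes an isomorphism. This is a symmetric form on $S$, and taking adjoints gives an automorphism $\lambda\mapsto\bar\lambda$ of $\F_q$ of order at most $2$. The form equals $\Tr\varphi$ for a $G$-invariant $\F_q$-valued form $\varphi$ that is linear in the first variable and has $\varphi(y,x)=\overline{\varphi(x,y)}$. We use it to identify $S^\vee$ with $S$.

The $k$-th power of $2^{d_i}$ is an admissible sum on $V=S^k\oplus(S^\vee)^k$ with $|\rho|=1$. By Lemmas \ref{lem:limit} and \ref{lem:flat}, only flat Lagrangians that are subobjects of $V$ contribute in the limit. Each has $2^{O(k)}$ cosets, and each term has absolute value at most $1$. The split ones correspond to the $q^{k^2/4+O(k)}$ subspaces of $\F_q^k$.

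If $S\not\cong S^\vee$, there are no others. If $S\cong S^\vee$, the Lagrangian subobjects are the $S\otimes W$, where $W$ is maximal isotropic for the form $\sum(\lambda_l\bar\mu'_l+\mu_l\bar\lambda'_l)$ on $\F_q^{2k}$. There are at most $\prod_{l\le k}(q^l+1)$ of these. So in all cases the limit laws satisfy
\begin{equation}\label{eq:half}
\EE\,2^{kd_i}\le q^{k^2/2+O(k)}.
\end{equation}

\emph{Case 1: $S\not\cong S^\vee$, or $\varphi(D_c,D_c)\ne0$ for some $c$ with $\varepsilon_c=1$.} In the second situation, flatness of $S\otimes W$ gives $\Tr(\varphi(x',x)\sum\lambda'_l\bar\mu_l)=0$ for all $x,x'\in D_c$ and $(\lambda,\mu),(\lambda',\mu')\in W$. So $\sum\lambda'_l\bar\mu_l=0$ on $W$, and the Lagrangian is split. In both situations only split Lagrangians contribute. The kernel of $\RR_S$ is an $\F_q$-space, so we can take $\xi=2^{d_i}$ and $\theta=q$.

In the remaining cases, define $\RR^\varphi$ like $\RR_S$, with $\varphi$ in place of $\langle\ ,\ \rangle$. By Lemma \ref{lem:transpose} we have $\RR^\varphi(b,a)=\overline{\RR^\varphi(a,b)}$ on $\DD^0=\DD^0(S)$. Let $m$ and $m_0$ be the $\F_q$-dimensions of $\DD^0$ and of the radical of $\RR^\varphi$ on it. Then $q^{m_0}\asymp2^{d_i}$. On the cell, the parity of $m$ and the index of $\DD^0$ in $\DD(S)$ are constant.

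\emph{Case 2: the involution is nontrivial.} Write $q=q_0^2$, and choose $\lambda$ with $\lambda+\bar\lambda=1$. The sum of a nontrivial additive character of $\F_{q_0}$ over the norms $a\bar a$, $a\in\F_q$, is $-q_0$. Diagonalising the Hermitian form therefore gives
\[
\xi:=(-q_0)^{-m}\sum_{a\in\DD^0}(-1)^{\Tr(\lambda\RR^\varphi(a,a))}=(-q_0)^{m_0}.
\]
This is admissible, with $V=S$, $Q(x)=\Tr(\lambda\varphi(x,x))$ and $f(x,x')=\Tr(\lambda\varphi(x+x',x))$. Take $\theta=-q_0$. As $\xi^2\asymp2^{d_i}$, the bound \eqref{eq:half} gives \eqref{eq:growth} for even $k$. This suffices by H\"older's inequality.

\emph{Case 3: the involution is trivial.} The maps $l(x)=\varphi(x,x)^{1/2}$ on $S$ and $l_n(a)=\RR^\varphi(a,a)^{1/2}$ on $\DD^0$ are $\F_q$-linear. By Lemma \ref{lem:periodic}, $l_n(a)$ is $\sum_{(\q,\q')}[\q'/\q]\,l(a_\q)$ plus a periodic function. The form $\RR^\varphi(a,b)+l_n(a)l_n(b)$ on $\DD^0$ is alternating. Its radical has $\F_q$-dimension $m_1$, where $m_1\equiv m\bmod2$ and $|m_1-m_0|\le1$. Moreover
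\[
q^{m_1}=\frac1q\sum_{y,y'\in\F_q}(-1)^{\Tr(yy')}\frac1{|\DD^0|}\sum_{a,b\in\DD^0}(-1)^{\Tr(\RR^\varphi(a,b)+y\,l_n(a)+y'l_n(b))}.
\]
For fixed $y,y'$ the normalised inner sum is admissible, with $V=S\oplus S$ and
\begin{align*}
Q(a,b)&=\Tr\big(\varphi(a,b)+y\,l(a)+y'l(b)\big),\\
f((a,b),(a',b'))&=\Tr\big(\varphi(a+a',b)+y\,l(a)+y'l(b)\big).
\end{align*}
Take $\theta=q^2$, and $\xi=q^{m_1}$ or $q^{m_1-1}$ according as $m$ is even or odd. Then \eqref{eq:growth} follows from \eqref{eq:half}.
\end{proof}

\subsection{The limiting distribution}
\begin{lemma}\label{lem:moments}
Consider random vectors $(Y,\xi_1,\dots,\xi_r)$ with all moments finite, such that each $\xi_i$ takes values in $\{\theta_i^j:j\ge0\}$ and satisfies \eqref{eq:growth}, and $|Y|$ is bounded by a function of the $\xi_i$. Here the $\theta_i$ are fixed and $|\theta_i|\geq2$. Two such vectors with the same mixed moments have the same law.
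\end{lemma}

\begin{proof}
Write $\xi=\xi_1$ and $\theta=\theta_1$. On the powers of $\theta$, the entire function $\prod_{i\geq0,\,i\ne j}(1-x/\theta^i)=\sum a_kx^k$ is a nonzero multiple of the indicator of $\theta^j$. Its coefficients satisfy $a_k\ll|\theta|^{-k(k-1)/2}$, while $\|\xi^k\|_{3/2}\le|\theta|^{3k^2/8+O(k)}$. By H\"older's inequality, for $g\in L^3$ the numbers $\EE[g\xi^k]$ therefore determine $\EE[g\mathbf 1_{\xi=\theta^j}]$.

Apply this to $\xi_1,\dots,\xi_r$ in turn, with $g$ a monomial times the indicators already obtained. We recover the moments of $Y$ on each event where all the $\xi_i$ are fixed. On such an event $Y$ is bounded, so its moments determine its law.
\end{proof}

\begin{proposition}\label{prop:support}
Suppose that $r\ge1$, and that the number $N_1$ of primes of trivial type is odd on the cell. Under any conditioning as in Lemma \ref{lem:limit}, every subsequential limit of the law of $Z$ has infinite support.
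\end{proposition}

\begin{proof}
Let $S=S_1$, and let $\Phi$ be the size of the left kernel of $\RR_S$ on $\DD^0(S)\times\EB^0(S)$. By \eqref{eq:sandwich}, $\Phi\ll2^Z$ for $100\%$ of the cell. With $A=S^k$ and $V=A\oplus A^\vee$ we have
\[
\Phi^k=|\EB^0(A)|^{-1}\sum_{(a,b)\in\DD^0(V)}(-1)^{\RR_A(a,b)}.
\]
If a labelling with $s=0$ lies in $w+U$, then summing over the primes of trivial type shows that $w\in U$. So each nonzero term is a sum over $\DD^0(U)$. By Lemma \ref{lem:flat} it is nonnegative or tends to $0$. For each subspace $W\subseteq\F_2^k$, the split Lagrangian with $B=S\otimes_{\F_2} W$ contributes exactly $1$. Hence any limit law of $\Phi$ has $k$-th moment at least $2^{\lfloor k^2/4\rfloor}$ for all $k$, and so has unbounded support.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
Let $\xi_i$ be given by Proposition \ref{prop:xi}. Every monomial in $(2^Z,\xi_1,\dots,\xi_r)$ is a linear combination of admissible sums for which $\tau(V)$ is linear on the cell. By Lemma \ref{lem:limit} the laws of this vector are tight, and all subsequential limits have the same mixed moments. By \eqref{eq:sandwich} and Lemma \ref{lem:moments} these limits coincide. Thus $Z$ converges in law on each cell, and $\mu_{t,\nu}$ is a finite mixture of translates of the limits.

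If $t$ is not simple, then $r\ge1$. Changing $N_1$ does not change $\nu$, so the mixture involves a cell with $N_1$ odd. Proposition \ref{prop:support} gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iff}]
If all vertices are simple, Theorem \ref{thm:main}(i) gives a formula. Conversely, suppose that $K$ admits a formula and has a vertex that is not simple. Enlarge $L$ and $\Sigma$ so that the formula is a function of $(n_0,N)$. Take a cell for this vertex with $N_1$ odd. Then $Z=g(N)$ for $100\%$ of the cell, for some function $g$. Since $Z$ has a limiting distribution, one of the events $g(N)=j$ has positive density. Conditioning on it contradicts Proposition \ref{prop:support}.
\end{proof}

\subsection{Two families}\label{sec:CL}
\begin{proposition}\label{prop:CL}
Suppose that $\sqrt{-1}\notin L$ and that there are exactly two optimal submodules $T\subset T^\perp$. Suppose that $S=T^\perp/T$ has $\dim S>1$ and $\End S=\F_2$, and that $H^1_*(M/T)=H^1_*(M/T^\perp)=0$. Then for fixed $\nu$ the difference $u=e_{T^\perp}(n)-e_T(n)$ is constant, and $\rk_4\Cl(K_n)-e_T(n)$ has limiting distribution $\pi_u$.
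\end{proposition}

\begin{proof}
The first assertion holds because $t_T=t_{T^\perp}$. Note that $T^\vee\cong M/T^\perp$. By Lemma \ref{lem:constant}, the quantity to be studied on a cell is $Y=\dim\Sel_n-k_T\ge0$.

Consider the admissible sum $2^{kZ}$ on $V=M^k\oplus M^k$. Only maximisers of $V$ contribute in the limit. By Lemma \ref{lem:HN}(b) they correspond to subobjects of $S^{2k}$. Their dimensions are congruent modulo $\dim S$, so Lemma \ref{lem:HN}(d) rules out cosets $w+U\ne U$. There is a type with $\sigma_c=1$ and $\varepsilon_c=1$, so flat Lagrangians are split.

This leaves one term for each subspace $W\subseteq\F_2^k$. By a change of basis of $\F_2^k$ and \eqref{eq:split}, this term is $2^{k(k_T-\tau(M))+u\dim W}$. So every limit law satisfies $\EE\,2^{kY}=\sum_W2^{u\dim W}$. Counting $k$-tuples in the kernel of a random map by their rank shows that $\pi_u$ has the same moments. Lemma \ref{lem:moments} with $\xi_1=2^Y$ finishes the proof.
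\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CL}]
(a) The submodules are $0$, the constants $T$, the hyperplane $T^\perp$, and $M$. We have $t_T(\sigma)=\dim(T\cap(\sigma-1)M)$, which is the stated function. So $T$ and $T^\perp$ are the optimal submodules. For a transposition $\sigma$, the field $\End S$ preserves the line $(\sigma-1)S$, so it is $\F_2$. Clearly $H^1_*(\F_2)=0$.

Let $v_i$ be the standard basis of $M$. A cocycle representing a class of $H^1_*(M/T)$ sends $(i\ i+1)$ to $y_i(v_i+v_{i+1})$ for some $y_i\in\F_2$. It is the coboundary of any vector $m$ with $m_i+m_{i+1}=y_i$. So Proposition \ref{prop:CL} applies.

(b) Here $M=\F_2[G]=\F_2[x_1,\dots,x_r]/(x_1^2,\dots,x_r^2)$, where the $1+x_i$ form any basis of $G$. Let $I$ be the augmentation ideal. Then $I^j/I^{j+1}=\bigwedge^jG$ is irreducible under $\mathrm{Aut}(G)$. By Nakayama's lemma, the only ideals stable under $\mathrm{Aut}(G)$ are the $I^j$. The smallest and largest optimal submodules are therefore of this form. Taking $\sigma=1+x_1$ gives
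\[
t_{I^j}(\sigma)=\dim(I^j\cap x_1M)-\dim x_1I^j=\binom{r-1}{j-1}.
\]
For odd $r$, it follows that $I^{(r+1)/2}$ is the only optimal submodule.

For $r=2j$ the smallest and largest are $T=I^{j+1}$ and $T^\perp=I^j$. The datum $S=\bigwedge^jG$ lies in the category of Lemma \ref{lem:HN}(e) for the weights $N_c=|c|$. Its socle is stable under $\mathrm{Aut}(G)$, so $S$ is semisimple. An endomorphism of $S$ preserves the spaces $D_c=\sigma_c\wedge\bigwedge^{j-1}G$ for $\sigma_c\neq1$. So it preserves the line through each decomposable vector, and is scalar. Hence $S$ is stable, and there are just two optimal submodules.

It remains to show that $H^1_*(M/I^m)=0$ for all $m$. Let $g$ be a cocycle representing such a class, with values in $I^i/I^m$ for some $i<m$. Modulo $I^{i+1}$ it is a linear map $\bar g\colon G\to\bigwedge^iG$ with $\bar g(x)\in x\wedge\bigwedge^{i-1}G$ for all $x$. Write $\bar g(x_a)=\sum_{J\not\ni a}y_{a,J}\,x_a\wedge x_J$. The relation $(x_a+x_b)\wedge\bar g(x_a+x_b)=0$ gives $y_{a,J}=y_{b,J}$ for $a,b\notin J$. So $\bar g(x)=x\wedge y$ for a fixed $y$. Subtracting a coboundary moves $g$ into $I^{i+1}/I^m$, and induction on $i$ shows that its class vanishes. Proposition \ref{prop:CL} now applies.
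\end{proof}

\end{document}
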